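# Taming chaos by a single impurity in weakly coupled pendulum arrays of arbitrary size and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The control of chaos by impurities in arrays of damped, sinusoidally driven pendula is studied analytically for slow driving. At parameters where each uncoupled pendulum has a strange attractor, we prove that one slightly shorter pendulum locks the whole array into a stable pattern of period two. The required coupling is exponentially small in the driving period and does not depend on the size of the array. The result holds in every dimension, and more generally on every connected graph of bounded degree. The impurities need not divide the lattice into parts, and their positions are arbitrary.

## I. INTRODUCTION

Lattices of coupled nonlinear oscillators describe Josephson junction arrays, charge-density waves, dislocations and many other extended systems [1]. When the oscillators are chaotic, one would like to know how small a modification makes the lattice move regularly. For forced damped pendula, Braiman et al. [2] found that random lengths have this effect. Gavrielides et al. [3] found that in a chain one impurity is enough.

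Weiss, Kottos and Geisel [4] simulated square lattices of up to $256\times256$ pendula. A single impurity produced order only for couplings $k\gtrsim3$. At weaker coupling they needed impurities that cut the lattice into disjoint parts, and below $k\approx0.1$ they saw no synchronization. Related work treats soliton pinning by impurities [5], disordered driving [6], and periodic excitation of a few sites [7]. These results rest on simulations or approximate reductions. We know of no proof that one impurity can tame a chaotic pendulum lattice at a size-independent coupling.

In this paper we give such a proof for the equation of Ref. [4], with the same damping and ac amplitude, at slow driving. It applies at exponentially weak coupling and in any dimension. We show that the period map converges, uniformly in the size of the array, to an integer automaton coupled to one-dimensional maps. The impurity emits slips that travel through the lattice, and each slip erases the memory of the pendulum it passes.

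Several ingredients have precedents. Solutions that follow a saddle branch, called canards, are well known [8], also in overdamped junctions [9]. Berglund and Kunz [10] derived one-dimensional maps from spiralling followed by a delayed departure from a saddle. Rank-one theory [11], which we use to prove chaos, was applied to relaxation oscillators in Ref. [12]. Our automaton is a parallel chip-firing game [13], for which a general period-two theorem is known [14]. The new results are the uniform reduction of the lattice and the taming theorem that follows from it.

## II. MODEL

We consider

$$l_i^2\ddot\theta_i+\gamma\dot\theta_i=-l_i\sin\theta_i+\tau'+\tau\cos\omega t+k(\Delta\theta)_i,\qquad (\Delta\theta)_i=\sum_{j\sim i}(\theta_j-\theta_i),\tag{1}$$

on a connected graph with $N\ge2$ sites, each having at most $d$ neighbours. The square lattice with free boundaries gives the model of Ref. [4], up to a shift of time. As there, $\gamma=3/4$ and $\tau=2/5$. Bulk pendula have $l_i=1$ and impurities have $l_i<1$. We write $z_i=(\theta_i,\dot\theta_i)$, $T=2\pi/\omega$ and $s=\omega t$. The letters $C$ and $c_0$ denote positive constants independent of $\omega$ and of the graph.

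For $\tau'=3/5$ the applied torque is $P(s)=1-\tau(1-\cos s)$, which touches the depinning value $1$ at $s=0$. The equation $\sin\Theta=P$ has the smooth solution

$$\Theta(s)=\frac\pi2+2\arcsin\Big(\sqrt\tau\,\sin\frac s2\Big),\qquad |s|\le\frac{3\pi}2 .$$

This equilibrium is stable for $s<0$ and is a saddle for $s>0$. With $c(s)=\cos\Theta(s)$, its leading exponent is

$$r(s)=\operatorname{Re}\Big(-\frac\gamma2+\sqrt{\frac{\gamma^2}4-c(s)}\Big).$$

The function $r$ has the sign of $s$ and satisfies $|r|\ge c_0|s|$. For $\pi/2\le|s|\le3\pi/2$ we have $1/5\le P\le3/5$. In this range $r=-3/8$ if $s<0$, and $0.59<r<0.69$ if $s>0$. Hence

$$I(s)=\int_{s-2\pi}^s r\,ds'$$

increases and changes sign on $[\pi/2,3\pi/2]$. Let $s_b$ be its zero and put $B=\int_0^{s_b}r\,ds>0$. At the phase $s_b$, expansion along the saddle has just compensated the preceding contraction.

We also need the *frozen* pendulum $\ddot\theta+\gamma\dot\theta+\sin\theta=P$, with constant $P\in[1/5,3/5]$. It has a focus $O$, a saddle $S$ to the right of $O$, and their $2\pi$-translates. We call the basin of a focus a *well*.

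The left unstable branch of $S$ tends to $O$, because the energy decreases. The right branch tends to $O+(2\pi,0)$. To see this, put $c_P=\sqrt{1-P^2}$ and consider the arch $\dot\theta=2\sqrt{c_P}\sin[(\theta-\theta_S)/2]$ joining $S$ to the next saddle. Orbits cross it only downwards, since $P<\gamma\sqrt{c_P}$. The branch starts below the arch, while the stable manifold of the next saddle arrives from above it. The branch therefore cannot reach that saddle and is captured in the well.

We start the array at $s=-3\pi/2$. Fix a constant $K$ and any compact subset $\mathcal C$ of the well of $O$ for $P=3/5$. An initial state is *admissible* if $z_i\in\mathcal C+(2\pi n_i,0)$ with integers $n_i$ satisfying $|(\Delta n)_i|\le K$. The pendula may thus start in different wells and need not be close to each other.

## III. RESULTS AND DISCUSSION

**Theorem.** *There are a constant $K_*>1$ and a sequence of frequencies $\omega\to0$, with numbers $\sigma=e^{-(B+o(1))/\omega}$ and intervals $M_\omega$ of length proportional to $\sigma$, located at*

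$$\tau'=\tfrac35+\gamma\sqrt\tau\,\omega+O(\omega^2),\tag{2}$$

*with the following property. Fix $d$, $K$ and $\mathcal C$. Let $\omega$ be a small enough member of the sequence, depending only on these data. Let $\tau'\in M_\omega$, $0\le2\pi k\le K\sigma$ and $0\le1-l_i\le K\sigma$.*

*(a) For $\tau'$ in a subset of $M_\omega$ of positive measure, the isolated pendulum of length $1$ has a strange attractor with a Sinai–Ruelle–Bowen (SRB) measure. Almost every initial state in $\mathcal C$ then has a positive Lyapunov exponent.*

*(b) If $1-l_i\le\sigma/K_*$ for all $i$, and in particular if there is no impurity, the period map of the array has topological entropy at least $(N/4)\ln2$.*

*(c) Let $k>0$ and let there be at least one impurity. Suppose that for every impurity the distance from $1-l_i$ to $2\pi k\mathbb Z$ is at least $K_*\sigma$. Suppose also that the integers $\kappa_i=\lceil(1-l_i)/2\pi k\rceil$ satisfy $\sum_i\kappa_i\le N/2$. Then every admissible solution converges to a pattern with*

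$$\theta_i(t+2T)=\theta_i(t)+2\pi\quad\text{for all }i .$$

*Its Floquet multipliers lie inside the unit circle, at a distance from it bounded below independently of the graph. The same holds for solutions starting on the chaotic sets constructed in (a) and (b) for the array without impurities.*

*(d) Suppose that in (c) there is one impurity, with $\kappa=1$, and that all pendula start in the same well. After $m$ periods, a pendulum at graph distance $L_i$ from the impurity has slipped $\max\{0,\lceil(m-L_i)/2\rceil\}$ times. Once $m$ exceeds the diameter of the graph, the convergence is exponential with constants independent of the graph.*

For example, take one impurity of length $1-\pi k$ at any site. The array has extensive entropy for $\pi k\le\sigma/K_*$, and it is tamed for $K_*\sigma\le\pi k\le K\sigma/2$. The critical coupling of this family is therefore of order $\sigma$, whatever the size and dimension.

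We prove the theorem by analysing first one pendulum and then the array.

### Slow passage of one pendulum

Let $q(t)=c(\omega t)+O(\omega)$ be continuous on $|\omega t|\le3\pi/2$, and let $\Phi(t,t')$ be the propagator of $\ddot u+\gamma\dot u+qu=0$. Let $p$ solve the adjoint equation $\ddot p-\gamma\dot p+qp=0$, with $p>0$ and $\dot p/p=-r$ at the right endpoint. Put

$$\ell=(\gamma p-\dot p,\;p),\qquad w=-\dot p/p,\qquad s_1=1/10 .$$

If $\ddot u+\gamma\dot u+qu=g$, then $\xi=\ell\cdot(u,\dot u)$ satisfies

$$\dot\xi=pg,\qquad \dot u+(\gamma+w)u=\xi/p,\tag{3}$$

the second identity holding wherever $p\neq0$.

**Lemma 1.** *Let $\eta>0$, $t'\le t$ and $\Gamma=\int_{t'}^tr(\omega t'')\,dt''$. For small $\omega$,*

$$\|\Phi(t,t')\|\le C_\eta e^{\Gamma+\eta(t-t')},\qquad \Big|\ln\frac{|\ell(t')|}{|\ell(t)|}-\Gamma\Big|\le C_\eta+\eta(t-t').\tag{4}$$

*For $\omega t\ge-s_1$ we have $p>0$ and $w=r+O(\omega)$.*

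*Proof.* The propagator with coefficient frozen at $s$ has norm at most $C(1+L)e^{r(s)L}$ over a time $L$. Fix $L$ so large that this is below $e^{(r(s)+\eta/2)L}$. On a block of length $L$, $\Phi$ differs from a frozen propagator by $O(\omega)$. Multiplying blocks gives the first estimate. Since $\ell(t')=\ell(t)\Phi(t,t')$, it also gives the upper bound on $|\ell(t')|/|\ell(t)|$.

For the lower bound, split the interval at the point where $c=\gamma^2/4-\eta^2$. For small $\eta$ this point lies left of $-s_1$. To its left, both frozen exponents have real part within $\eta$ of $-\gamma/2$, so the block argument applies to $\Phi^{-1}$.

To its right we use $\dot w=w^2+\gamma w+q$. The frozen root $r$ is simple and attracts in backward time, so $w=r+O(\omega)$. Thus $p$ does not vanish there, and $|\ell|\asymp p$. Renaming $\eta$ completes the proof. ∎

Since $r$ has a simple zero at $s=0$, the lemma bounds $p$ above and below by Gaussians of width $\omega^{-1/2}$ near $t=0$. More precisely,

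$$\int_{t'\le t}|p|\,dt'\le C\omega^{-1/2}p(t)\quad(-s_1\le\omega t\le0),\qquad \int_{t'\ge t}p\,dt'\le C\omega^{-1/2}p(t)\quad(t\ge0).\tag{5}$$

Moreover, $|\ell|\le Cp(0)$ and $\int p\,dt\asymp\omega^{-1/2}p(0)$. The part of $\int|p|\,dt$ outside any fixed neighbourhood of $s=0$ is exponentially smaller than the whole.

**Lemma 2.** *For small $\omega$ there is $\delta_c=\gamma\sqrt\tau\,\omega+O(\omega^2)$ such that the isolated bulk pendulum with $\tau'=3/5+\delta_c$ has a solution $z_c=(\theta_c,\dot\theta_c)=(\Theta(\omega t),0)+O(\omega)$ on $|\omega t|\le3\pi/2$. Both depend continuously on $\omega$.*

*Proof.* Since $\Theta'(0)=\sqrt\tau$, the function $\Theta_1=\gamma(\sqrt\tau-\Theta')/c$ is smooth. Substituting $\theta_c=\Theta+\omega\Theta_1+u$ and $\delta_c=\gamma\sqrt\tau\,\omega+\delta$ gives

$$\ddot u+\gamma\dot u+cu=\delta+G(t,u),\qquad G=O(\omega^2+u^2),\quad \partial_uG=O(\omega+|u|).$$

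For a given function $G(t)$, choose $\delta$ so that $\int p(\delta+G)\,dt=0$, with $p$ belonging to $q=c$. Then $|\delta|\le C\|G\|_\infty$. Solve for $u$ with zero data at the left endpoint.

For $s\le-s_1$, Eq. (4) gives $|u|+|\dot u|\le C\|G\|_\infty$. The function $\xi$ vanishes at both endpoints, so Eq. (5) gives $|\xi/p|\le C\omega^{-1/2}\|G\|_\infty$ for $s\ge-s_1$. There $\gamma+w\ge\gamma/3$, and Eq. (3) yields the same bound for $|u|+|\dot u|$.

The nonlinear problem is therefore a contraction on $\|u\|_\infty\le\omega$, with Lipschitz constant $O(\omega^{1/2})$. Its fixed point has $|u|+|\dot u|=O(\omega^{3/2})$ and $\delta=O(\omega^2)$. In the variable $s$ the contraction depends continuously on $\omega$, and hence so does its fixed point. ∎

From now on $q=\cos\theta_c$. The next lemma selects the frequencies and the stroboscopic section.

**Lemma 3.** *For each nonzero $v\in\mathbb R^2$ there is a sequence $\omega\to0$, with times $t_2$ and $t_1=t_2-T$, such that $\omega t_2\to s_b$ and $\ell(t_1)/p(t_2)=v$.*

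*Proof.* For $s=\omega t\in[\pi/2,3\pi/2]$, the vector $H(\omega,s)=\ell(t-T)/p(t)$ is continuous and nonzero. By Lemma 1, $\omega\ln|H|\to I(s)$ uniformly. Hence, for small $\omega$, $|H|<|v|$ at $s=\pi/2$ and $|H|>|v|$ at $s=3\pi/2$.

Define a continuous argument of $H$ by following $\ell$ backwards from the right endpoint. The vector $\ell$ crosses the axis $p=0$ always in the same rotational sense. On $-\pi/2\le s\le-\pi/4$ we have $q-\gamma^2/4\ge c_0$, so by Sturm comparison $p$ has at least $c_0/\omega$ zeros there. The argument therefore diverges as $\omega\to0$, uniformly in $s$.

The Poincaré–Miranda theorem, applied to $\ln|H|$ and $\arg H$, now gives solutions of $H=v$ with arbitrarily small $\omega$. At these solutions $I(s)\to0$. ∎

All limits below are taken along this sequence, for a vector $v$ that we choose later. We normalize $p(t_2)=1$ and define

$$\sigma=\Big(\int_{t_1}^{t_2}p\,dt\Big)^{-1},\qquad \rho(t)=1/|\ell(t)| .$$

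Lemma 1 gives $\omega\ln\sigma\to-B$ and

$$\sigma\le C\rho(t),\qquad \rho(t)\le Ce^{-c_0(t-t_1)}\ \ (t_1\le t\le0),\qquad \rho(t)\le Ce^{-c_0(t_2-t)}\ \ (0\le t\le t_2).\tag{6}$$

The signed measure $\sigma p\,dt$ has mass one and bounded variation, and it concentrates at $s=0$.

Let $\varphi^t$ be the frozen flow at $P=P(s_b)$, and let $\mathcal W$ be the well of $O$. The linearization $A$ at $O$ has eigenvalues $-\gamma/2\pm i\nu$. By Poincaré's linearization theorem,

$$Z(z)=\lim_{t\to\infty}e^{-At}\big(\varphi^t(z)-O\big)$$

is an analytic change of coordinates on $\mathcal W$, and $Z\circ\varphi^t=e^{At}Z$. The limit is uniform on a complex neighbourhood of any compact subset of $\mathcal W$.

Put $\lambda=r(s_b)$. Parametrize the unstable manifold of $S$ analytically by $U(x)$, $x\in\mathbb R$, so that

$$\varphi^tU(x)=U(e^{\lambda t}x),\qquad U(0)=S,\qquad(\gamma+\lambda,1)\cdot U'(0)=-1 .$$

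By Sec. II, $U(x)$ lies in $\mathcal W$ for $x>0$ and in $\mathcal W+(2\pi,0)$ for $x<0$. The map $U$ extends holomorphically to a thin rectangle around any interval $[-X_0,X_0]$.

**Lemma 4.** *Add a continuous complex torque $g(t)$, with $|g|\le K'\sigma$, to the pendulum of Lemma 2. Let $z(t_1)\to z_*$, a point in a small complex neighbourhood of a compact subset of $\mathcal W$. Then $z-z_c\to0$ uniformly on $|s|\le s_1$.*

*If also $\int_{t_1}^{t_2}pg\,dt\to h$, and $X=-v\cdot Z(z_*)-h$ lies in such a rectangle, then*

$$z(t_2)\to U(X).$$

*For small $\omega$, $z-z_c$ is bounded on $[t_1,t_2]$ in terms of the frozen orbits through $z_*$ and $U(X)$, independently of $K'$.*

*Proof.* The deviation $e=z-z_c=(u,\dot u)$ obeys $\ddot u+\gamma\dot u+qu=g+Q$, where $|Q|\le C|u|^2$ for $|u|\le1$.

*Step 1: approach.* On bounded times after $t_1$ the solution converges to the frozen one. By fixing $R_0$ large we can thus make $\varepsilon=|e(t_1+R_0)|$ as small as we wish. While $e$ is small, $Q$ acts as a small change of $q$. Equation (4) and Gronwall's inequality give, for $t_1+R_0\le t\le0$,

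$$|e(t)|\le C_\eta\,\varepsilon\exp\int_{t_1+R_0}^t(r+2\eta)\,dt'+C_\eta K'\sigma Te^{2\eta T}.$$

The mean of $r$ over this range of integration is at most $-c_0$. For small $\eta$ the right side therefore stays small, and the estimate holds up to $t=0$. Taking $\eta$ small in Eq. (4) and using Eq. (6), we obtain

$$|e|\le C\rho^{3/4}\tag{7}$$

on $[t_1,0]$. Thus $|pQ|\le C\rho^{1/2}$, which has bounded integral. By Eq. (3), $|\xi|\le C_1$ on $[t_1,0]$.

*Step 2: departure.* For $t\ge0$ we have $p\asymp1/\rho$, and $\rho(t')\le C\rho(t)$ if $0\le t'\le t$. As long as $|\xi|\le C_2$, the second identity in Eq. (3) gives $|e|\le C(1+C_2)\rho^{3/4}$. For $t\le t_2-R$, the first identity then gives

$$|\xi|\le C_1+CK'+C(1+C_2)^2e^{-c_0R/2}.$$

Choose $C_2=C_1+CK'+1$, and then $R$ large. The bound on $\xi$ is then never reached, so Eq. (7) holds up to $t_2-R$. This proves the first assertion.

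*Step 3: matching.* For fixed $R$,

$$\xi(t_1+R)\to v\cdot e^{-AR}\big(\varphi^R(z_*)-O\big),$$

and the right side tends to $v\cdot Z(z_*)$ as $R\to\infty$. Between $t_1+R$ and $t_2-R$, the contribution of $g$ to $\xi$ tends to $h$, and that of $Q$ is $O(e^{-c_0R/2})$. Thus $\xi(t_2-R)\to-X$ when first $\omega\to0$ and then $R\to\infty$.

By Eq. (7), any subsequential limit of $z(t_2+t)$ on $t\le-R$ is a frozen orbit that tends to $S$ as $t\to-\infty$. It therefore equals $U(X'e^{\lambda t})$ for some $X'$. Since $\ell(t_2+t)\to e^{-\lambda t}(\gamma+\lambda,1)$, the limit of $\xi$ just computed is also $-X'$. Hence $X'=X$.

Continuous dependence on the remaining interval of length $R$ gives $z(t_2)\to U(X)$. The deviation is small between the two end intervals and follows the frozen orbits on them, which proves the last assertion. ∎

### Reduction of the array

Write $\tau'=3/5+\delta_c-\sigma\mu$ and

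$$F(z)=\mu-v\cdot Z(z).$$

Let $\Pi$ be the period map of Eq. (1) from $t_1$ to $t_2$. For the array we use the maximum norm over sites.

**Proposition.** *Let $\mathcal K\subset\mathcal W$ be compact, and let $z_i=\zeta_i+(2\pi n_i,0)$ with $\zeta_i\in\mathcal K$. Suppose that $\mu$, $k/\sigma$, $(1-l_i)/\sigma$ and $(\Delta n)_i$ are bounded by fixed constants. Then*

$$\Pi_i(z)=(2\pi n_i,0)+U\big(F(\zeta_i)-h_i\big)+o(1),\qquad h_i=\frac{2\pi k(\Delta n)_i+1-l_i}{\sigma}.\tag{8}$$

*The error and its derivatives up to third order in $(\zeta,\mu)$ tend to zero, uniformly over all graphs of degree at most $d$.*

*Proof.* Site $i$ is the pendulum of Lemma 2 with the additional torque

$$g_i=-\sigma\mu+l_i^{-2}\big[k(\Delta\theta)_i+(1-l_i)\sin\theta_i\big]+(l_i^{-2}-1)\big(\tau'+\tau\cos\omega t-\gamma\dot\theta_i-\sin\theta_i\big).$$

Allow $\zeta_i$ and $\mu$ to range over small fixed complex neighbourhoods. Inside $g_i$ only, truncate the deviations $z_j-z_c-(2\pi n_j,0)$ at a level $M$. Then $|g_i|\le K'\sigma$, with $K'$ independent of the graph.

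By Lemma 4, all deviations tend to zero on $|s|\le s_1$. The measure $\sigma p\,dt$ concentrates at $s=0$. There $\sin\theta_i\to1$, $(\Delta\theta)_i-2\pi(\Delta n)_i\to0$, and the last bracket in $g_i$ tends to zero. Hence

$$\int pg_i\,dt=h_i-\mu+o(1).$$

Lemma 4 now gives Eq. (8), together with a bound on the deviations that does not depend on $M$. If $M$ is chosen above this bound, the truncation is inactive.

The convergence is uniform. Otherwise there would be a sequence of graphs, sites and data along which it fails, and a convergent subsequence of the data at those sites would contradict Lemma 4.

Finally, the error is holomorphic and uniformly small on polydiscs of fixed radius. Cauchy's estimates in the maximum norm control its derivatives, with constants independent of $N$. ∎

Equation (8) has a simple meaning. Put $x_i=F(\zeta_i)$. If $x_i-h_i$ is positive, the pendulum falls back into its well. If it is negative, the pendulum *slips* into the next well. In both cases the limiting update is $x_i\mapsto f(x_i-h_i)$, where

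$$f(x)=F(U(x))\quad(x>0),\qquad f(x)=F\big(U(x)-(2\pi,0)\big)\quad(x<0).$$

Put $\alpha=\gamma/2\lambda$ and $\beta=\nu/\lambda$. The scaling relations for $U$ and $Z$ show that, on each half-line, $f-\mu$ is $|x|^{-\alpha}$ times a sinusoid in $\beta\ln|x|$. In particular,

$$f(x)=\mu+O(|x|^{-\alpha}),\qquad f'(x)=O(|x|^{-\alpha-1}).\tag{9}$$

A large field $h_i$ of either sign thus resets $x_i$ to nearly $\mu$.

### Chaos without impurities

Since $Z(U(1))\ne0$ and $A$ has no real eigenvector, the choice of $v$ fixes the amplitude and phase of the sinusoid on $x>0$ at will. For any $D>0$ we may therefore arrange that

$$f(x)=\mu-Dx^{-\alpha}\Big[\cos(\beta\ln x)+\frac\alpha\beta\sin(\beta\ln x)\Big],\qquad x>0.$$

The eigenvalue equations give $\alpha^2+\beta^2=1+2\alpha$, so

$$f'(x)=D\,\frac{1+2\alpha}{\beta}\,x^{-\alpha-1}\sin(\beta\ln x).\tag{10}$$

There is a nondegenerate minimum at $x=1$, with $f(1)=\mu-D$.

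The Schwarzian derivative of $f$ is negative, because $\psi=|f'|^{-1/2}$ is strictly convex between critical points. Indeed, with $L=x\psi'/\psi$,

$$\frac{x^2\psi''}{\psi}=\Big(L-\frac12\Big)^2-\frac14+\frac{\beta^2}{2\sin^2(\beta\ln x)}>0,$$

where we use the bound $\beta>1$ given below.

Put $\phi=\arctan(\beta/\alpha)$ and $x_0=e^{-\phi/\beta}$, so that $f(x_0)=\mu$. From $0.59<\lambda<0.69$ we get

$$0.54<\alpha<0.64,\quad1.33<\beta<1.37,\quad1.13<\phi<1.19,\quad0.40<x_0<0.44 .$$

The slope $a=|f'(x_0)|=D\sqrt{1+2\alpha}\,x_0^{-\alpha-1}$ then satisfies $5D<a<6.6D$.

**Lemma 5.** *There are $\mu_*>7/5$ and $D>0$ such that the critical orbit is $1\mapsto x_0\mapsto\mu_*\mapsto\bar x$, with $\bar x$ a repelling fixed point. The map $f$ is unimodal on an interval $J\subset(0,\infty)$ with $f(J)\subset\operatorname{int}J$ and $[x_0,\mu_*]\subset\operatorname{int}J$. All its periodic orbits in $J$ are repelling, and*

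$$\Sigma=\sum_{m\ge0}\frac1{(f^m)'(x_0)}>0 .$$

*Proof.* Set $D=\mu-x_0$ and let $\mu$ range from $7/5$ to $\mu_1=e^{(\pi-\phi)/\beta}$. Then $f$ decreases from $\mu$ to $x_0$ on $[x_0,1]$ and increases on $[1,\mu]$. It has a unique fixed point $\bar x$ in $(x_0,1)$.

Since $|f'|\le a$ on $[x_0,1]$, we have $\bar x-x_0\ge D/(1+a)$. At $\mu=7/5$ this exceeds $D/7.6>0.131D$. At the same value of $\mu$, Eq. (10) gives

$$f(\mu)-x_0\le\tfrac12D(1+2\alpha)(\ln1.4)^2<0.130D .$$

Thus $f(\mu)<\bar x$ at $\mu=7/5$, whereas $f(\mu)=\mu>\bar x$ at $\mu=\mu_1$. Equality holds at some intermediate $\mu_*$, and this fixes $D$. For small $\eta$ we can take $J=[x_0-\eta,\mu_*+2a\eta]$. Then $f^2(J)=[x_0,\mu_*]$.

Let $x'\in(x_0,\bar x)$ solve $f(x')=1$. The map $f^2$ sends $[x',1]$ increasingly onto $[x_0,\mu_*]$, so its mean slope exceeds $1$ on both sides of $\bar x$. The minimum principle for negative Schwarzian derivative [15] gives $\Lambda=|f'(\bar x)|>1$.

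By Singer's theorem [15], a non-repelling periodic orbit would attract the critical point or an endpoint of $[x_0,\mu_*]$. All three land on $\bar x$, so no such orbit exists.

It remains to estimate $b=f'(\mu_*)$. The function

$$(\mu-x_0)\,\frac{1+2\alpha}{\beta}\,\mu^{-\alpha-1}\sin(\beta\ln\mu)$$

is log-concave in $\ln\mu$. By the bounds above it exceeds $1/3$ at both $7/5$ and $\mu_1$. Hence $b>1/3$. Since $a>5D>4.8$,

$$\Sigma=1-\frac1a-\frac1{ab}\,\frac{\Lambda}{\Lambda+1}>1-\frac4a>0 .\qquad∎$$

We now fix $v$ according to this value of $D$. We let $\mu$ vary in a small interval around $\mu_*$, on which $f(J)\subset\operatorname{int}J$ and $\mu\in\operatorname{int}J$ remain true. This interval defines $M_\omega$ and gives Eq. (2).

An admissible solution arrives at $t_1$ with $\zeta_i=O+o(1)$, that is, with $x_i=\mu+o(1)$. This follows from Step 1 of Lemma 4 started at $s=-3\pi/2$, with the same truncation of $g_i$, because $t_1$ comes a time of order $1/\omega$ later.

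For part (a) we use the following theorem of Wang and Young [11]. Let $F_\mu:J\times[-1,1]\to\operatorname{int}J$ be a $C^3$ family and put $f_\mu=F_\mu(\cdot,0)$. Assume the following at $\mu=\mu_*$.

1. The map $f$ has negative Schwarzian derivative, nondegenerate critical points and only repelling periodic orbits, and its critical orbits stay away from the critical set.
2. At each critical point $\hat x$, the sum $\sum_{m\ge0}(\partial_\mu f)(f^m\hat x)/(f^m)'(f\hat x)$ is nonzero.
3. At each critical point, $\partial_yF(\hat x,0)\ne0$.

Consider a family of embeddings of $J\times[-1,1]$ whose Jacobians at any two points have ratio below a fixed constant. If it is sufficiently $C^3$-close to $(F_\mu,0)$, then for a set of $\mu$ of positive measure it has an SRB measure, and Lebesgue almost every point has a positive Lyapunov exponent.

*Proof of (a).* Choose analytic coordinates $(x,y)\in J\times[-1,1]$ on a thin strip around the arc $U(J)$, with $(x,0)$ representing $U(x)$. By the Proposition, the period map of the isolated pendulum converges to $(F,0)$ in $C^3$, jointly in $(x,y,\mu)$. Its Jacobian in the original coordinates is the constant $e^{-\gamma T}$.

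Conditions 1 and 2 were proved in Lemma 5, since $\partial_\mu f=1$. Condition 3 holds because $DZ$ is invertible: the gradient of $F$ never vanishes, while $\partial_xF(1,0)=0$. Finally, all of $\mathcal C$ is carried into the strip by time $t_2$, and the flow preserves null sets. ∎

*Proof of (b).* At $\mu_*$, the map $f^2$ sends each of $[\bar x,1]$ and $[1,\mu_*]$ monotonically onto $[\bar x,\mu_*]$. So $f^4$ has four full laps on this interval. Shrink the two middle laps slightly to disjoint closed intervals $J_0,J_1$. The endpoints of each are mapped by $f^4$ strictly to opposite sides of $J_0\cup J_1$. This persists if the strip is thin, $\mu$ is near $\mu_*$, and $|h_i|\le1/K_*$ with $K_*$ large.

Take $n_i=0$. By Eq. (8), $\Pi^4$ has the same crossing property at every site, and it maps each $y_i$ into $(-1,1)$. Now prescribe any $m$-periodic sequence of symbols in $\{0,1\}^N$. The equations for an orbit of $\Pi^4$ through the corresponding boxes have opposite signs on opposite faces, so the Poincaré–Miranda theorem provides a solution.

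This gives $2^{Nm}$ uniformly separated orbit segments of length $m$ in a compact invariant set. Hence the entropy of $\Pi$ is at least $(N/4)\ln2$. ∎

### Taming by impurities

Using Eq. (9), enlarge $K_*$ so that $K_*>\max J$ and, for $x\in J$ and $|h|\ge K_*$,

$$f(x-h)\in\operatorname{int}J,\qquad |f'(x-h)|\,\max\{1,\max_J|f'|\}\le\tfrac12 .\tag{11}$$

Under the hypotheses of (c), $2\pi k\ge2K_*\sigma$, and each field satisfies either $h_i=0$ or $|h_i|\ge K_*$. In the limiting dynamics $x_i$ therefore stays in $J$, and site $i$ slips exactly when $h_i>0$. The well labels thus follow the rule

$$n_i(m+1)=n_i(m)+\begin{cases}1,&(\Delta n(m))_i+\kappa_i\ge1,\\0,&\text{otherwise,}\end{cases}\tag{12}$$

where $\kappa_i=0$ in the bulk. The rule does not involve the chaotic variables $x_i$.

This is parallel chip-firing, and the eventual period two below is in substance a case of Ref. [14]. We include a short proof, using an energy function of the type introduced for threshold networks in Ref. [16].

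**Lemma 6.** *Under Eq. (12), $|(\Delta n)_i+\kappa_i|$ never exceeds the larger of $d$ and its initial value. If $1\le\sum_i\kappa_i\le N/2$, then eventually every site slips at exactly every second step. In the setting of (d), with $n(0)=0$, the labels equal*

$$n_i^*(m)=\max\{0,\lceil(m-L_i)/2\rceil\}.$$

*Proof.* If $(\Delta n)_i+\kappa_i\ge1$, site $i$ slips, and this quantity decreases by an amount between $0$ and $d$. Otherwise it increases by an amount between $0$ and $d$. This proves the bound.

Measure $L_i$ from any one impurity and normalize $\min_in_i(0)=0$. We show by induction that $n\ge n^*$. The only case to check is that $n_i(m)=n_i^*(m)$ and $m-L_i$ is even and nonnegative. Then no neighbour has a lower label. If $L_i>0$, a neighbour closer to the impurity has a higher label. If $L_i=0$, then $\kappa_i\ge1$. In both cases site $i$ slips, as required.

In the setting of (d), suppose that $n(m)=n^*(m)$ and that $m-L_i$ is odd or negative. Then no neighbour of $i$ is higher, and if $i$ is the impurity, all its neighbours are lower. So $i$ does not slip, and $n=n^*$ for all $m$.

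In general, put $u(m)=n(m)-m/2$, which we have shown to be bounded below. Put also $b_i=\kappa_i-1/2$ and $\epsilon(m)=\operatorname{sgn}(\Delta u(m)+b)$. Then $u(m+1)-u(m)=\epsilon(m)/2$. Define

$$E(m)=-\langle u(m+1),\Delta u(m)\rangle-\langle b,\,u(m+1)+u(m)\rangle .$$

The symmetry of $\Delta$ gives

$$E(m)-E(m-1)=-\tfrac12\langle\epsilon(m)+\epsilon(m-1),\,\Delta u(m)+b\rangle\le-\tfrac12\,\#\{i:\epsilon_i(m)=\epsilon_i(m-1)\}.$$

On a fixed connected graph, boundedness of $\Delta u$ implies boundedness of $u-\bar u$, where $\bar u$ is the mean over sites. Hence $E=-2\bar u\sum_ib_i+O(1)$. This is bounded below, because $\sum_ib_i\le0$ and $\bar u$ is bounded below. So $\epsilon(m)=-\epsilon(m-1)$ for all large $m$. ∎

*Proof of (c) and (d).* Lemma 6 bounds all $|h_i|$ by a constant $H$ depending only on $d$ and $K$. The set

$$\mathcal X=\{x-h:\ x\in J,\ \ h=0\ \text{or}\ K_*\le|h|\le H\}$$

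is compact and does not contain $0$. Choose a compact neighbourhood $\mathcal K\subset\mathcal W$ of the point $O$, of the strip used in (a), and of the arcs $U(\mathcal X)$ translated into $\mathcal W$. Put

$$\mathcal D=\{\zeta\in\mathcal K:\ F(\zeta)\in J\}.$$

This region contains a neighbourhood of $O$ and the strip. Admissible solutions therefore enter $\mathcal D^N$, and the chaotic sets of (a) and (b) lie in $\mathcal D^N$.

After relabelling wells, the limit map in Eq. (8) sends $\mathcal D$ into its interior with a uniform margin. For small $\omega$ the true map does the same, with the same change of labels. By induction, the labels of the solution of Eq. (1) obey Eq. (12) *exactly and for all times*. This proves the formula in (d).

Once the slips alternate, site $i$ experiences two fields $h,h'$ in turn, and one of them is at least $K_*$. By Eq. (11), $x\mapsto f(f(x-h)-h')$ is a contraction of $J$ with constant $1/2$. As $m\to\infty$, the limiting $2m$-step map of site $i$ therefore converges in $C^1(\mathcal D)$ to a constant $\zeta_i^*\in\operatorname{int}\mathcal D$. This convergence is uniform over the compact range of $\mu,h,h'$.

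Choose $\varepsilon$ so that the discs of radius $\varepsilon$ about the points $\zeta_i^*$ lie in $\mathcal D$. Fix $m$ so that the limiting $2m$-step maps have images within $\varepsilon/4$ of $\zeta_i^*$ and derivatives of norm at most $1/4$. Neither choice depends on the graph.

By the Proposition, for small $\omega$ the true relabelled $2m$-step map sends $\mathcal D^N$ into the product of these discs. On that convex set its derivative has norm at most $1/2$. It therefore has a unique fixed point, which attracts all of $\mathcal D^N$.

The image of this point after two steps is again fixed, so by uniqueness it is the same point. Each pendulum thus advances by $2\pi$ in time $2T$. The multipliers over this period have modulus at most $2^{-1/m}$. In the setting of (d), all sites alternate once the number of periods reaches the diameter, which gives the stated rate. ∎

### Comparison with the simulations

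The pattern in (d) consists of concentric fronts that leave the impurity every second period and advance by one site per period. Far from the impurity, a square lattice therefore shows stripes, as the patterns of Ref. [4] do.

In the present regime the geometry of the impurities is irrelevant to whether taming occurs. For $\kappa_i=1$, any nonempty set containing at most half of the sites works, whether it is a point, a line or a random set. Dividing the lattice is thus not a general requirement for taming at weak coupling. Nor is there a positive lower bound on the critical coupling that holds for all driving frequencies.

This does not contradict the simulations of Ref. [4], which used $\omega=1/4$ and, at weak coupling, impurities such as $l=0.7$. At $\omega=1/4$ the first two terms of Eq. (2) give $\tau'\approx0.7186$, close to the value $0.7155$ used there. This suggests that the simulated chaos has the same canard origin, but our proof does not establish it.

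## IV. CONCLUSION

We have proved that a single impurity can turn an array of chaotic, sinusoidally driven pendula into a stable frequency-locked pattern. The coupling and the change of length need only be of order $e^{-(B+o(1))/\omega}$. They are independent of the size of the array, and the result holds in any dimension and for any position of the impurity. Without the impurity, the same array has entropy at least proportional to its size.

The theorem concerns a sequence of sufficiently small frequencies, couplings of order $\sigma$, and initial states that avoid the boundaries of the wells at the stated starting phase. It gives no numerical bound on how small $\omega$ must be. The case $\omega=1/4$ with coupling of order one, and taming by an impurity that is itself chaotic, are not covered.
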